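\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hf}{\mathcal{H}^{\omega,\mathrm{f}}}
\newcommand{\Qo}{\mathcal{Q}^{\omega}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ft}{\mathcal{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\zd}{z^{\dagger}}
\newcommand{\zdp}{z^{\dagger\prime}}
\newcommand{\tv}{\boldsymbol{\theta}}
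\newcommand{\ev}{\boldsymbol{\eta}}
\newcommand{\zv}{\boldsymbol{\zeta}}
\newcommand{\lv}{\boldsymbol{\lambda}}
\newcommand{\pv}{\boldsymbol{\pi}}
\newcommand{\lvec}{\boldsymbol{\ell}}
\newcommand{\rvec}{\boldsymbol{r}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\res}{res}

\title{A Short Proof of the Characterization Theorem\\
for Local Operators in Factorizing Scattering Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadamuro's characterization theorem states that a quadratic form in a
factorizing scattering model is localized in a double cone exactly when its
expansion coefficients are boundary values of meromorphic solutions of the form
factor equations with prescribed bounds. We give a short, self-contained proof
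of all three parts of the theorem. The expansion is written as the exponential
of one linear map, the meromorphic continuation is carried out in one variable
only, and locality in the second wedge is checked on the vacuum alone.
\end{abstract}

\section{Introduction}

A relativistic quantum field theory is specified by saying which observables
can be measured in which region of spacetime. In interacting models these local
observables are hard to construct and hard to describe. Models in $1+1$
dimensions with a factorizing scattering matrix are among the few where both
problems can be attacked. We consider those with one scalar particle and no
bound states, where the interaction is given by a single function $S$.

There are two approaches to these models. The form factor programme
\cite{Smirnov} seeks the matrix elements of local fields as meromorphic
solutions of a system of functional equations. The approach of Schroer
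\cite{Schroer} and Lechner \cite{Lechner03,Lechner08} starts from fields
localized in wedges, built from Zamolodchikov--Faddeev operators $z,\zd$. An
observable then belongs to a double cone if it commutes with the fields in the
two adjacent wedges. The two approaches are linked by the expansion
\begin{equation}\label{eq:expansion}
 A=\sum_{m,n=0}^\infty\int\frac{d\tv\,d\ev}{m!\,n!}\,
 f^{[A]}_{m,n}(\tv,\ev)\,\zd(\theta_1)\cdots\zd(\theta_m)\,z(\eta_1)\cdots z(\eta_n),
\end{equation}
which goes back to Araki \cite{Araki} for $S=1$ and was proposed for general
$S$ in \cite{SW}. Cadamuro \cite[Thm.~5.4]{Cadamuro} characterized locality of
$A$ in a double cone by form factor equations and bounds for the coefficients.
The result was published with Bostelmann in \cite{BC13,BC15}, and is restated
and applied in \cite{BC19}.

These works contain the only proof that we know. It rests on a calculus of
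contractions and permutations. The coefficients are then continued along a
sequence of graphs in $\R^k$, using a tube theorem for CR functions
\cite{Kazlow}, the edge-of-the-wedge theorem and envelopes of meromorphy. The
converse direction needs iterated residues on intersecting hyperplanes. Our
aim is to prove the same theorem without these tools. Three observations make
this possible.

First, the coefficients of $A$ are the matrix elements of $e^{-L'}A$, where
$L'$ adds a spectator particle on the right. There is a second map $L$ which
adds it on the left, and the two commute. Existence and uniqueness of
\eqref{eq:expansion} become the invertibility of $e^{L'}$, and the behaviour
under reflections becomes the identity $e^{-L'}e^{L}=e^{L-L'}$.

Second, it is enough to continue one rapidity while the others stay real. After
multiplication by an explicit entire function, the vacuum coefficient is entire
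in each variable separately. A Chebyshev expansion shows that it is entire in
all variables together.

Third, a form that is local in a wedge vanishes if it annihilates the vacuum.
We apply this to the commutator of $A$ with the field in the second wedge. Only
one residue is then needed.

Several ingredients are taken from earlier work. That a commutator with a wedge
field yields analyticity in one rapidity is due to Lechner
\cite[Sec.~4]{Lechner08}. The mean value argument for pointwise bounds appears
there and in \cite{Cadamuro}. For $S=1$, our exponential formula is the
familiar relation between the kernel and the normal symbol of an operator
\cite{Berezin}. The Chebyshev argument is Bernstein's \cite{Bernstein}. The
Fourier argument in Sec.~\ref{sec:simplex} is a standard way to prove flat tube
theorems of Malgrange--Zerner type, cf.~\cite{Epstein}. The use of boosts in
Lemma~\ref{lem:hardy} is the usual core argument of modular theory, and the
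third observation is a version of the Reeh--Schlieder principle. No result of
\cite{Cadamuro,BC13,BC15} is used. Apart from textbook analysis, we quote three
classical facts, stated below as (B), (PW) and (PL).

One point in the statement needs care. The kinematic poles listed in the
theorem must be understood as the only poles in a certain tube. This is what
the original proof establishes and uses, and Remark~\ref{rem:poles} shows that
the converse direction is false otherwise.

The paper is organized as follows. Sec.~\ref{sec:defs} fixes the setting,
Sec.~\ref{sec:araki} treats the expansion, and Sec.~\ref{sec:wedge} treats
locality in a wedge. The theorem is stated in Sec.~\ref{sec:theorem}, and its
three parts are proved in Secs.~\ref{sec:AtoT}, \ref{sec:TtoF} and
\ref{sec:FtoA}. We conclude in Sec.~\ref{sec:conclusions}. Two lemmas of
complex analysis are proved in the appendix.

\section{General definitions}\label{sec:defs}

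The setting is that of \cite{Cadamuro}. We fix a mass $\mu>0$ and a radius
$r>0$. Constants $c,c'$ may depend on particle numbers and may change from line
to line. A hat on a list of variables means that the variables just used are
omitted.

\subsection{Scattering function and Hilbert space}

The function $S$ is analytic in the strip $0<\im\zeta<\pi$, bounded and
continuous on its closure, and satisfies
$S(\theta+i\pi)=S(-\theta)=S(\theta)^{-1}=\overline{S(\theta)}$ for real
$\theta$. By reflection it extends meromorphically to $\C$, with
\[
 S(\zeta+i\pi)=S(-\zeta)=S(\zeta)^{-1},
\]
and it has no zeros or poles on $\R+i\pi\Z$. A function or distribution $f$ is
\emph{$S$-symmetric} if
\begin{equation}\label{eq:Ssym}
 f(\dots,\theta_j,\theta_{j+1},\dots)
 =S(\theta_{j+1}-\theta_j)\,f(\dots,\theta_{j+1},\theta_j,\dots)
 \quad\text{for all }j.
\end{equation}
Let $\Hil_n\subset L^2(\R^n)$ be the subspace of $S$-symmetric functions, let
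$\Hil_0=\C\Omega$, and let $\Hil=\bigoplus_n\Hil_n$, with projections $P_n$.
The reflection is
$(J\psi)(\theta_1,\dots,\theta_n)=\overline{\psi(\theta_n,\dots,\theta_1)}$.
For $\psi\in\Hil_n$ set
\[
 (z(\xi)\psi)(\tv)=\sqrt n\,\psi(\xi,\tv),\qquad
 (z'(\xi)\psi)(\tv)=\sqrt n\,\psi(\tv,\xi),
\]
so that $z'=JzJ$. The adjoints are $\zd(\xi)$ and $\zdp(\xi)$. Clearly $z$
commutes with $z'$, and $\zd$ with $\zdp$. The Zamolodchikov--Faddeev relations
\cite{Lechner03} take the form
\begin{equation}\label{eq:ZF}
 z'(\xi)\zdp(\tau)=\delta(\xi-\tau)+S(\xi-\tau)\,\zdp(\tau)z'(\xi),\qquad
 z'(\tau)z'(\xi)=S(\xi-\tau)\,z'(\xi)z'(\tau).
\end{equation}
We use the vector-valued distributions
\[
 \lvec(\tv)=\zd(\theta_1)\cdots\zd(\theta_m)\Omega,\qquad
 \rvec(\ev)=J\lvec(\ev)=\zd(\eta_n)\cdots\zd(\eta_1)\Omega .
\]
They satisfy $\zdp(\xi)\lvec(\tv)=\lvec(\tv,\xi)$ and
$\zdp(\xi)\rvec(\ev)=\rvec(\xi,\ev)$.

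\subsection{Quadratic forms}

We fix an \emph{analytic indicatrix}. This is a smooth, increasing, subadditive
function $\omega\ge0$ on $[0,\infty)$ with
$\int_0^\infty\omega(p)(1+p^2)^{-1}dp<\infty$, together with a function
$\varpi$ that is analytic in the upper half plane, continuous on its closure,
and satisfies
\begin{equation}\label{eq:varpi}
 \omega(|z|)\le\re\varpi(z)\le a_\omega\,\omega(|z|)+b_\omega
\end{equation}
for some $a_\omega,b_\omega>0$. Monotonicity and the integral condition give
$\omega(p)=o(p)$.

Put $E(\tv)=\sum_j\cosh\theta_j$ and $\|\psi\|_\omega=\|e^{\omega(E)}\psi\|$.
Let $\Hf$ consist of the vectors of finite particle number with
$\|\psi\|_\omega<\infty$. Let $\Qo$ be the space of sesquilinear forms $Y$ on
$\Hf$ such that all $P_mYe^{-\omega(E)}P_n$ and $P_me^{-\omega(E)}YP_n$ are
bounded.

For a distribution $f$ on $\R^m\times\R^n$, let $\|f\|_{m\times n}$ be the norm
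of the integral operator with kernel $f$ between the $L^2$ spaces, and let
\[
 \|f\|^\omega_{m\times n}
 =\tfrac12\|e^{-\omega(E(\tv))}f\|_{m\times n}
 +\tfrac12\|f e^{-\omega(E(\ev))}\|_{m\times n}.
\]
For a distribution $f$ on $\R^k$, let $\|f\|_\times$ be the supremum of
$|f(g_1\otimes\dots\otimes g_k)|$ over $g_j\in\D(\R)$ with $\|g_j\|_2\le1$.
Weight factors inside these norms are absorbed into the norms of the test
functions, so only their moduli matter.

We call a family $(f_{m,n})_{m,n\ge0}$ \emph{admissible} if each
$f_{m,n}(\tv,\ev)$ is $S$-symmetric in $\tv$ and in $\ev$ and has
$\|f_{m,n}\|^\omega_{m\times n}<\infty$. Smearing $\lvec/\sqrt{m!}$ with a
function gives its orthogonal projection onto $\Hil_m$, and this projection
commutes with $E$. Therefore the \emph{kernels}
$Y_{m,n}(\tv,\ev)=\langle\lvec(\tv),Y\rvec(\ev)\rangle$ give a bijection from
$\Qo$ onto the admissible families, with inverse
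\begin{equation}\label{eq:dyadic}
 Y=\sum_{m,n}\int\frac{d\tv\,d\ev}{m!\,n!}\,Y_{m,n}(\tv,\ev)\,
 |\lvec(\tv)\rangle\langle\rvec(\ev)| .
\end{equation}
The reflected form $Y^J=JY^*J$ has the kernels
$Y^J_{m,n}(\tv,\ev)=Y_{n,m}(\ev,\tv)$.

\subsection{Fields and locality}

Let $p(\theta)=\mu(\cosh\theta,\sinh\theta)$. For $g\in\D(\R^2)$ put
$g^\pm(\theta)=\frac1{2\pi}\int g(x)e^{\pm ip(\theta)\cdot x}dx$, with the
Minkowski product in the exponent. Let $\D^\omega(\Oc)$ consist of those
$g\in\D(\Oc)$ for which $e^{\omega(\cosh\theta)}g^\pm(\theta)$ are bounded and
square integrable. We use the following consequence of Beurling's theorem
\cite[Sec.~1.3]{Bjorck}.
\begin{itemize}
\item[(B)] For open $\Oc\subset\R^2$, the space $\D^\omega(\Oc)$ is dense in $\D(\Oc)$.
\end{itemize}
The fields are
\[
 \phi(g)=\int\big(g^+(\xi)\zd(\xi)+g^-(\xi)z(\xi)\big)d\xi,\qquad
 \phi'(g)=\int\big(g^+(\xi)\zdp(\xi)+g^-(\xi)z'(\xi)\big)d\xi .
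\]
Let $g\in\D^\omega(\R^2)$. Since $\omega$ is increasing and subadditive, these
operators and their adjoints are bounded at fixed particle number for both
$\|\cdot\|$ and $\|\cdot\|_\omega$. So they preserve $\Hf$, and multiplication
by them from either side preserves $\Qo$.

Let $\W_s=\{x:x_1-s>|x_0|\}$ and $\W_s'=\{x:x_1-s<-|x_0|\}$, and let
$\Oc_r=\W_{-r}\cap\W_r'$. A form $A\in\Qo$ is \emph{$\omega$-local in $\W_r'$}
if $[A,\phi'(g)]=0$ for all $g\in\D^\omega(\W_r)$. It is \emph{$\omega$-local
in $\W_{-r}$} if $[A,\phi(g)]=0$ for all $g\in\D^\omega(\W_{-r}')$. Since
$J\phi(g)J=\phi'(\overline{g(-\,\cdot\,)})$, the second property says that
$A^J$ is $\omega$-local in $\W_r'$. If both hold, $A$ is \emph{$\omega$-local
in $\Oc_r$}.

\section{The Araki expansion}\label{sec:araki}

\subsection{Contractions}

For $Y\in\Qo$ define
\[
 LY=\int d\tau\,\zd(\tau)\,Y\,z(\tau),\qquad
 L'Y=\int d\tau\,\zdp(\tau)\,Y\,z'(\tau).
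\]
Thus $P_m(LY)P_n$ and $P_m(L'Y)P_n$ are $\sqrt{mn}$ times the compressions of
$1\otimes P_{m-1}YP_{n-1}$ and of $P_{m-1}YP_{n-1}\otimes1$, respectively.
Adding a variable increases $\omega(E)$, so $L$ and $L'$ preserve $\Qo$. They
commute because $z$ and $z'$ do, and $(L'Y)^J=L(Y^J)$. A product of more than
$\min(m,n)$ of these maps gives zero between $P_m$ and $P_n$. All exponential
series below are therefore finite sums in each block.

A \emph{contraction} $C\in\mathcal C_{m,n}$ is a set of pairs
$(a,b)\in\{1,\dots,m\}\times\{1,\dots,n\}$ with distinct first entries and
distinct second entries. Set
\[
 \sigma_{ab}=\prod_{p>a}S(\theta_p-\theta_a)\prod_{q<b}S(\theta_a-\eta_q),\qquad
 \rho_a=\prod_{p=1}^mS(\theta_a-\theta_p)\prod_{q=1}^nS(\eta_q-\theta_a),
\]
\[
 \delta_C=\prod_{(a,b)\in C}\delta(\theta_a-\eta_b),\qquad
 S_C=\prod_{(a,b)\in C}\sigma_{ab}
 \prod_{\substack{(a,b),(a',b')\in C\\ a<a',\ b<b'}}S(\eta_b-\theta_{a'}),\qquad
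 R_C=\prod_{(a,b)\in C}(1-\rho_a).
\]
These are the factors of \cite[Ch.~3]{Cadamuro}, where the pair $(a,b)$ is
written $(a,m+b)$.

\begin{lemma}\label{lem:kernels}
For $Y\in\Qo$,
\begin{align}
 (e^{-L'}Y)_{m,n}&=\sum_{C\in\mathcal C_{m,n}}(-1)^{|C|}\delta_CS_C\,
 Y_{m-|C|,n-|C|}(\hat\tv,\hat\ev),\label{eq:k1}\\
 (e^{L-L'}Y)_{m,n}&=\sum_{C\in\mathcal C_{m,n}}(-1)^{|C|}\delta_CS_CR_C\,
 Y_{m-|C|,n-|C|}(\hat\tv,\hat\ev).\label{eq:k2}
\end{align}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:ZF} gives
\begin{align*}
 z'(\tau)\lvec(\tv)&=\sum_a\delta(\tau-\theta_a)\prod_{p>a}S(\theta_a-\theta_p)\,\lvec(\hat\tv),\\
 z'(\tau)\rvec(\ev)&=\sum_b\delta(\tau-\eta_b)\prod_{q<b}S(\eta_b-\eta_q)\,\rvec(\hat\ev).
\end{align*}
Hence
$(L'Y)_{m,n}=\sum_{a,b}\delta(\theta_a-\eta_b)\,\sigma_{ab}\,Y_{m-1,n-1}(\hat\tv,\hat\ev)$.
Applying $J$, we get the same formula for $L$ with the factor
$\prod_{p<a}S(\theta_a-\theta_p)\prod_{q>b}S(\eta_q-\theta_a)$, which equals
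$\sigma_{ab}\rho_a$ when $\theta_a=\eta_b$. So $L'-L$ has the factor
$\sigma_{ab}(1-\rho_a)$.

The $j$-th power of $L'$ or of $L'-L$ removes $j$ pairs in succession, and each
$C$ with $|C|=j$ occurs in $j!$ orders. Every step contributes the factor just
found, without the terms involving variables already removed. We work on the
support of $\delta_C$. The two terms missing from $\rho_a$ for an earlier pair
cancel each other. For $\sigma$, consider two pairs $(a,b)$, $(a',b')$ with
$a<a'$. If $b>b'$, then either nothing is missing, or
$S(\theta_{a'}-\theta_a)S(\theta_a-\eta_{b'})=1$ is missing. If $b<b'$, then
the missing term equals $S(\theta_{a'}-\eta_b)$, whichever pair is removed
first. So every order contributes $S_C$, respectively $S_CR_C$.
\end{proof}

\subsection{Existence, uniqueness and behaviour under reflections}

We define the \emph{Araki coefficients} of $A\in\Qo$ by
\begin{equation}\label{eq:coeff}
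 f^{[A]}_{m,n}=(e^{-L'}A)_{m,n}.
\end{equation}
By \eqref{eq:k1}, these are the fully contracted matrix elements of
\cite{Cadamuro}.

\begin{proposition}\label{prop:expansion}
The map $A\mapsto(f^{[A]}_{m,n})$ is a bijection from $\Qo$ onto the admissible
families, with inverse \eqref{eq:expansion}. Moreover,
\begin{equation}\label{eq:reflection}
 f^{[A^J]}_{m,n}(\tv,\ev)=\sum_{C\in\mathcal C_{m,n}}(-1)^{|C|}\delta_CS_CR_C\,
 f^{[A]}_{n-|C|,m-|C|}(\hat\ev,\hat\tv).
\end{equation}
\end{proposition}

\begin{proof}
The map $e^{-L'}$ is a bijection of $\Qo$ with inverse $e^{L'}$. From
$L'P_n=(n+1)P_{n+1}$ we get $e^{L'}|\Omega\rangle\langle\Omega|=1$. Also, $L'$
commutes with left multiplication by $\zd$ and right multiplication by $z$. So
$e^{L'}$ sends $|\lvec(\tv)\rangle\langle\rvec(\ev)|$ to
$\zd(\theta_1)\cdots\zd(\theta_m)z(\eta_1)\cdots z(\eta_n)$. Applying it to
\eqref{eq:dyadic} for $X=e^{-L'}A$ gives \eqref{eq:expansion}. Finally,
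$e^{-L'}(A^J)=e^{-L'}e^{L}(X^J)=e^{L-L'}(X^J)$, and \eqref{eq:k2} gives
\eqref{eq:reflection}.
\end{proof}

\section{Locality of quadratic forms in a wedge}\label{sec:wedge}

\subsection{One rapidity variable}

Let $H^2$ be the space of analytic functions $K$ on $0<\im\zeta<\pi$ with
$\sup_\lambda\|K(\cdot+i\lambda)\|_2<\infty$. Write
$\Ft a(t)=\int a(\xi)e^{-it\xi}d\xi$. We recall a theorem of Paley and Wiener
\cite[Ch.~I]{PW}.
\begin{itemize}
\item[(PW)] Every $K\in H^2$ has $L^2$ boundary values on $\R$ and $\R+i\pi$. A
pair $(a,b)$ of $L^2$ functions arises in this way if and only if
$\Ft b=e^{-\pi t}\Ft a$. In that case $K(\cdot+i\lambda)$ has the Fourier
transform $e^{-\lambda t}\Ft a$.
\end{itemize}
In particular, $K(\cdot+i\lambda)$ is $L^2$-continuous in $\lambda\in[0,\pi]$,
with norm at most $\|a\|_2+\|b\|_2$.

For $s\ge0$, let $\hh_s\subset L^2\oplus L^2$ consist of the pairs of boundary
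values of functions $K$ with $e^{i\mu s\sinh\zeta}K(\zeta)\in H^2$. This
subspace is closed, and each component of a pair determines the other. It is
stable under multiplication of $K$ by bounded analytic functions. Also
$\hh_0\subset\hh_r$.

\begin{lemma}\label{lem:hardy}
For $g\in\D(\W_0)$ one has $(g^-,g^+)\in\hh_0$. A pair $(a,b)$ of $L^2$
functions lies in $\hh_r$ if and only if $\int(ag^--bg^+)\,d\xi=0$ for all
$g\in\D^\omega(\W_r)$.
\end{lemma}

\begin{proof}
For $g\in\D(\W_0)$ the function $g^-$ is entire, and $g^-(\xi+i\pi)=g^+(\xi)$.
In the strip, $|e^{-ip(\zeta)\cdot x}|\le1$ for $x\in\W_0$. Integration by
parts in $x_1$ shows that $g^-$ decays there faster than every power of
$\cosh\re\zeta$. So $g^-\in H^2$, and $\Ft g^-$ is entire.

By (B) we may replace $\D^\omega(\W_r)$ with $\D(\W_r)$. Translating $g$ by
$(0,r)$ multiplies $g^\mp$ by $e^{\pm i\mu r\sinh\xi}$, so it suffices to treat
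$\W_0$ and $\hh_0$. By Parseval's identity,
\[
 2\pi\int(ag^--bg^+)\,d\xi=\int\big(\Ft a(-t)-e^{-\pi t}\Ft b(-t)\big)\,\Ft g^-(t)\,dt .
\]
This vanishes if $(a,b)\in\hh_0$. Conversely, suppose that it always vanishes,
and choose $g$ with $g^-\neq0$. Boosts preserve $\D(\W_0)$ and multiply
$\Ft g^-$ by $e^{ist}$ with arbitrary real $s$. So the integrand on the right,
an $L^1$ function, is zero. Since $\Ft g^-$ has isolated zeros,
$\Ft b=e^{-\pi t}\Ft a$.
\end{proof}

\subsection{Commutator for the Araki expansion}

Let $(f_{m,n})$ be any family with finite norms $\|f_{m,n}\|^\omega_{m\times n}$.
For $\psi\in\D(\R^m)$ and $\chi\in\D(\R^n)$ put
\begin{equation}\label{eq:ab}
\begin{aligned}
 a(\xi)&=\int f_{m+1,n}(\tv,\xi,\ev)\,\psi(\tv)\chi(\ev)\,d\tv\,d\ev,\\
 b(\xi)&=\int f_{m,n+1}(\tv,\xi,\ev)\,\psi(\tv)\chi(\ev)\,d\tv\,d\ev .
\end{aligned}
\end{equation}
Placing the energy weight on the group of variables that does not contain
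$\xi$, we find
\begin{equation}\label{eq:abbound}
 \|a\|_2+\|b\|_2\le c\,\|\psi\|_\omega\|\chi\|_\omega .
\end{equation}
The family has the \emph{crossing property} if $(a,b)\in\hh_r$ for all
$m,n,\psi,\chi$.

\begin{proposition}\label{prop:wedge}
A form $A\in\Qo$ is $\omega$-local in $\W_r'$ if and only if
$(f^{[A]}_{m,n})$ has the crossing property.
\end{proposition}

\begin{proof}
By an \emph{$L^2$-valued form} we mean a sesquilinear map
$\Hf\times\Hf\to L^2(\R,d\xi)$ that is bounded for $\|\cdot\|_\omega$ at fixed
particle numbers. Let $Y\in\Qo$. The components of $Y\chi$ and $Y^*\psi$ are
square integrable, so $z'(\xi)Y$ and $Yz'(\xi)$ are $L^2$-valued forms. Taking
adjoints, so are $Y\zdp(\xi)$ and $\zdp(\xi)Y$.

For an $L^2$-valued form $Z$ and $\lambda\in\{0,\pi\}$, define
\[
 \langle\psi,(L'_\lambda Z)(\xi)\chi\rangle
 =\int d\tau\,S(\xi+i\lambda-\tau)\,\langle z'(\tau)\psi,Z(\xi)\,z'(\tau)\chi\rangle .
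\]
We have $\int\|z'(\tau)\psi\|_\omega^2\,d\tau\le m\|\psi\|_\omega^2$ on
$\Hil_m$. So this is a Bochner integral in $L^2(\R,d\xi)$, and $L'_\lambda Z$
is again an $L^2$-valued form. If a pair $(Z_0,Z_\pi)$ takes values in $\hh_r$,
then so does $(L'_0Z_0,L'_\pi Z_\pi)$, because $S(\cdot-\tau)$ is bounded and
analytic in the strip and $\hh_r$ is closed. The same then holds for
$(e^{\pm L'_0}Z_0,e^{\pm L'_\pi}Z_\pi)$.

The relations \eqref{eq:ZF} give
\[
 z'(\xi)\,L'Y=Yz'(\xi)+L'_0\big(z'(\xi)Y\big),\qquad
 (L'Y)\,z'(\xi)=L'_0\big(Yz'(\xi)\big).
\]
By induction,
$[z'(\xi),(L')^jY]=(L'_0)^j[z'(\xi),Y]+j\,(L'_0)^{j-1}(Yz'(\xi))$.
Take $Y=X=e^{-L'}A$, divide by $j!$ and sum. This gives the first of the
identities
\[
 [z'(\xi),A]=e^{L'_0}\big(z'(\xi)X\big),\qquad
 [A,\zdp(\xi)]=e^{L'_\pi}\big(X\zdp(\xi)\big).
\]
The second is the adjoint of the first for $A^*$.

Now
$[A,\phi'(g)]=\int\big(g^+(\xi)[A,\zdp(\xi)]-g^-(\xi)[z'(\xi),A]\big)d\xi$.
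By Lemma~\ref{lem:hardy}, $A$ is $\omega$-local in $\W_r'$ if and only if the
pair of commutators takes values in $\hh_r$. By the above, this holds if and
only if $(z'(\xi)X,X\zdp(\xi))$ takes values in $\hh_r$. The kernels of these
two forms are $f^{[A]}_{m+1,n}(\tv,\xi,\ev)$ and
$f^{[A]}_{m,n+1}(\tv,\xi,\ev)$. Since test functions are dense for
$\|\cdot\|_\omega$, the last condition is the crossing property.
\end{proof}

\begin{corollary}\label{cor:wedge}
\textup{(a)} If $A$ is $\omega$-local in $\W_r'$ and $A\Omega=0$, then $A=0$.

\textup{(b)} If $g\in\D^\omega(\W_{-r}')$, then $\phi(g)$ is $\omega$-local in
$\W_r'$.
\end{corollary}

\begin{proof}
(a) We have $f^{[A]}_{k,0}(\tv)=\langle\lvec(\tv),A\Omega\rangle=0$. By
crossing, $f^{[A]}_{m+1,n}=0$ implies $f^{[A]}_{m,n+1}=0$. So all coefficients
vanish.

(b) The only nonzero coefficients of $\phi(g)$ are $f_{1,0}=g^+$ and
$f_{0,1}=g^-$. Lemma~\ref{lem:hardy}, applied to $g(-\,\cdot\,)$, shows that
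$(g^+,g^-)\in\hh_0\subset\hh_r$.
\end{proof}

\section{The characterization theorem for local operators}\label{sec:theorem}

\subsection{Formulate conditions (A), (F$'$) and (F)}

\begin{definition}
A form $A\in\Qo$ fulfils \textup{(A)} if it is $\omega$-local in $\Oc_r$.
\end{definition}

Write $\pv=(\pi,\dots,\pi)$. Let $\G_+\subset\R^k$ be the polygonal path
through the $k+1$ nodes $(0,\dots,0,\pi,\dots,\pi)$, from $\boldsymbol0$ to
$\pv$, and let $\G_-=\G_+-\pv$. The interiors of their convex hulls are the
simplices
\[
 \Delta_+=\{\lv:0<\lambda_1<\dots<\lambda_k<\pi\},\qquad \Delta_-=\Delta_+-\pv .
\]
A \emph{CR distribution} on a path with edges parallel to the axes is a
continuous map $\lv\mapsto T(\cdot+i\lv)$ from the path to $\D'(\R^k)$ which
satisfies $\partial_{\lambda_j}T=i\partial_{\theta_j}T$ on edges in direction
$j$. Equivalently, $T$ is analytic in $\zeta_j$ along such an edge after
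smearing in the other variables, and has matching distributional boundary
values at the nodes. We denote the values at the nodes by
\[
 T^+_{m,n}(\tv,\ev)=T_{m+n}(\tv,\ev+i\pv),\qquad
 T^-_{m,n}(\tv,\ev)=T_{m+n}(\tv-i\pv,\ev).
\]
Our $T_k$ are the $F'_k$ of \cite{Cadamuro}.

\begin{definition}
A sequence $(T_k)_{k\ge0}$ fulfils \textup{(F$'$)} if the following hold for
all $k,m,n$.
\begin{itemize}
\item[\textup{(F1$'$)}] $T_k$ is a CR distribution on $\G_-\cup\G_+$.
\item[\textup{(F2$'$)}] $T_k(\tv-i\pv)=T_k(\tv+i\pv)$.
\item[\textup{(F3$'$)}] $T_k(\tv)$ is $S$-symmetric.
\item[\textup{(F4$'$)}] $T^-_{m,n}(\tv,\ev)=\sum_{C\in\mathcal C_{m,n}}(-1)^{|C|}
 \delta_CS_CR_C\,T^+_{n-|C|,m-|C|}(\hat\ev,\hat\tv)$.
\item[\textup{(F5$'$)}] $\|T^\pm_{m,n}\|^\omega_{m\times n}<\infty$.
\item[\textup{(F6$'$)}] With $\zv=\cdot+i\lv$, the norm
 $\big\|T_k(\zv)\prod_je^{\pm i\mu r\sinh\zeta_j-\varpi(\pm\sinh\zeta_j)}\big\|_\times$
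 is bounded for $\lv$ on the edges of $\G_\pm$.
\end{itemize}
\end{definition}

For functions $F_k$ obeying (F6) below, we write $F^\pm_{m,n}$ for the boundary
values at the same nodes, taken from within $\Delta_\pm$. They exist by
Lemma~\ref{lem:bv}.

\begin{definition}
A sequence $(F_k)_{k\ge0}$ fulfils \textup{(F)} if the following hold for all
$k,m,n$.
\begin{itemize}
\item[\textup{(F1)}] $F_k$ is meromorphic on $\C^k$. In the tube
 $\im\zeta_1<\dots<\im\zeta_k<\im\zeta_1+2\pi$ it is analytic except for at most
 first order poles at $\zeta_b-\zeta_a=i\pi$, $a<b$. In particular, it is
 analytic where $\im\zeta_1<\dots<\im\zeta_k<\im\zeta_1+\pi$.
\item[\textup{(F2)}] $F_k$ satisfies \eqref{eq:Ssym} on $\C^k$.
\item[\textup{(F3)}] $F_k(\dots,\zeta_j+2\pi i,\dots)=\prod_{p\ne j}S(\zeta_p-\zeta_j)\,F_k(\zv)$
 for all $j$.
\item[\textup{(F4)}] For $a<b$,
 \[
  \res_{\zeta_b-\zeta_a=i\pi}F_k(\zv)=-\frac1{2\pi i}\prod_{j=a}^bS(\zeta_j-\zeta_a)
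  \Big(1-\prod_{p=1}^kS(\zeta_a-\zeta_p)\Big)F_{k-2}(\hat\zv).
 \]
\item[\textup{(F5)}] $\|F^\pm_{m,n}\|^\omega_{m\times n}<\infty$.
\item[\textup{(F6)}] There are $c,c'>0$ such that, for $\im\zv\in\Delta_\pm$,
 \[
  |F_k(\zv)|\le c\,\dist(\im\zv,\partial\Delta_\pm)^{-k/2}
  \prod_j\exp\big(\mu r|\im\sinh\zeta_j|+c'\omega(\cosh\re\zeta_j)\big).
 \]
\end{itemize}
\end{definition}

By (F3), $F_k(\zv+2i\pv)=F_k(\zv)$. So (F5) also covers the translates of the
nodes by multiples of $2\pv$, which are listed in \cite{Cadamuro}.

\subsection{Formulate the theorem}

\begin{theorem}[{\cite[Thm.~5.4]{Cadamuro}}]\label{thm:main}
Let $r>0$ and let $\omega$ be an analytic indicatrix.
\begin{itemize}
\item[\textup{(i)}] If $A$ fulfils \textup{(A)}, there is a unique sequence $(T_k)$
 fulfilling \textup{(F$'$)} with $T^+_{m,n}=f^{[A]}_{m,n}$ and
 $T^-_{m,n}=f^{[JA^*J]}_{m,n}$.
\item[\textup{(ii)}] If $(T_k)$ fulfils \textup{(F$'$)}, there is a unique sequence
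 $(F_k)$ fulfilling \textup{(F)} with $F^\pm_{m,n}=T^\pm_{m,n}$.
\item[\textup{(iii)}] If $(F_k)$ fulfils \textup{(F)}, then the series
 \eqref{eq:expansion} with coefficients $F^+_{m,n}$ defines a form $A\in\Qo$
 that fulfils \textup{(A)}.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:poles}
In \cite[Def.~5.3]{Cadamuro}, condition (F1) mentions only the smaller tube,
and the poles are named in (F4). That they are the only poles in the larger
tube is proved in Ch.~7 there, is needed for the residue calculus in Ch.~8, and
is stated in the introduction of \cite{BC15}. We have made it part of (F1).

Without an exclusion of further poles, (iii) fails. Take $S=1$, $F_k=0$ for
$k\ne2$, and
\[
 F_2(\zv)=\frac{\int g(x)\,e^{i(p(\zeta_1)+p(\zeta_2))\cdot x}\,dx}
 {\cosh(\zeta_1-\zeta_2)+\cosh1},\qquad g\in\D(\Oc_r).
\]
This function is analytic in the smaller tube. Conditions (F2) and (F3) are
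clear, and both sides of (F4) vanish. Condition (F6) holds because the modulus
of the denominator is at least $c\,\dist(\im\zv,\partial\Delta_\pm)$. The
kernels $F^\pm_{2,0}$ and $F^\pm_{0,2}$ are square integrable. The kernels
$F^\pm_{1,1}$ are averages of unitary conjugates of a convolution operator with
bounded symbol. So (F5) holds. But for suitable $g$ there are poles at
$\zeta_2-\zeta_1=i\pi\pm1$. By (i) and (ii), the associated form is then not
$\omega$-local in $\Oc_r$.
\end{remark}

The case $k=0$ concerns only constants, and we assume $k\ge1$ from now on.

\section{(A) $\Rightarrow$ (F$'$)}\label{sec:AtoT}

We first turn the crossing property into a CR distribution on $\G_+$.

\begin{proposition}\label{prop:edges}
If $(f_{m,n})$ has the crossing property, there are CR distributions $T_k$ on
$\G_+$ with $T^+_{m,n}=f_{m,n}$ that satisfy \textup{(F6$'$)} on $\G_+$.
\end{proposition}

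\begin{proof}
Let $k=m+n+1$, and let $K_{\psi,\chi}$ be the analytic function with boundary
values \eqref{eq:ab}. For $g\in\D(\R)$ and $0\le\lambda\le\pi$, (PW) and
\eqref{eq:abbound} give
\[
 \Big|\int K_{\psi,\chi}(\xi+i\lambda)g(\xi)\,d\xi\Big|
 \le c\,\|\psi\|_\omega\,\|\chi\|_\omega\,\|e^{\mu r\cosh\xi\,\sin\lambda}g\|_2 .
\]
The integral is trilinear in $(\psi,g,\chi)$ and continuous in $\lambda$. By
the kernel theorem it defines a CR distribution on the edge in direction $m+1$,
with end values $f_{m+1,n}$ and $f_{m,n+1}$. Since $\omega$ is subadditive, the
norm $\|\cdot\|_\omega$ of a product function is at most a constant times the
product of the norms $\|\cdot\|_\omega$ of its factors. Now (F6$'$) follows
from the displayed bound, from $\re\varpi\ge0$, and from
$\re\varpi(\pm\sinh\theta)\ge\omega(\cosh\theta)-\omega(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
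Both $A$ and $A^J$ are $\omega$-local in $\W_r'$. By
Propositions~\ref{prop:wedge} and \ref{prop:edges}, each gives CR distributions
on $\G_+$. We shift those for $A^J$ by $-i\pv$ to $\G_-$. The shift changes the
sign of $\sinh\zeta_j$, so (F6$'$) holds on both paths. Equation
\eqref{eq:reflection} is (F4$'$). Its case $m=0$ shows that the two definitions
agree at $\lv=\boldsymbol0$, which gives (F1$'$). Its case $n=0$ is (F2$'$).
Admissibility of the coefficients gives (F3$'$) and (F5$'$). Uniqueness holds
because a CR distribution is determined by its value at one node, see the
appendix.
\end{proof}

\section{(F$'$) $\Rightarrow$ (F)}\label{sec:TtoF}

We obtain the bounds, the meromorphic extension and the residues in turn. Here
and in Sec.~\ref{sec:FtoA} we use the Phragm\'en--Lindel\"of theorem in the
following form \cite[Thm.~3]{HR}.
\begin{itemize}
\item[(PL)] Let $h$ be analytic in $0<\im\zeta<\pi$ and continuous on the
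closure, with $|h|\le M$ on the boundary. If
$\log^+|h(\xi+i\lambda)|=o(e^{|\xi|})$ as $|\xi|\to\infty$, uniformly in
$\lambda$, then $|h|\le M$ in the strip.
\end{itemize}

\subsection{Extend to the simplex}\label{sec:simplex}

\begin{proposition}\label{prop:simplex}
Let $T_k$ be a CR distribution on $\G_+$ satisfying \textup{(F6$'$)}. Then it
is the boundary value of an analytic function on $\R^k+i\Delta_+$ that
satisfies \textup{(F6)}.
\end{proposition}

\begin{proof}
Let $w(\zeta)=\exp\big(i\mu r\sinh\zeta-a_\omega\varpi(i+\sinh\zeta)\big)$. It
is analytic in a neighbourhood of the strip $0\le\im\zeta\le\pi$. On this
strip, \eqref{eq:varpi} gives
\[
 |w(\zeta)|\le c\,|e^{i\mu r\sinh\zeta-\varpi(\sinh\zeta)}|,\qquad
 |w(\zeta)|^{-1}\le c\,e^{\mu r\im\sinh\zeta+c'\omega(\cosh\re\zeta)} .
\]
So $H=T_k\prod_jw(\zeta_j)$ is a CR distribution with
$\|H(\cdot+i\lv)\|_\times\le M$ on the edges, for some $M$, and by continuity
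at the nodes. It suffices to extend $H$ with the bound $c\,d^{-k/2}$, where
$d=\dist(\im\zv,\partial\Delta_+)$.

The Hermite coefficients of $H(\cdot+i\lv)$ are bounded by $M$, so these
distributions are uniformly tempered. Multiply by $e^{-\zv\cdot\zv}$ and take
the Fourier transform in $\re\zv$. Its value at $t\in\R^k$ is the value of
$H(\cdot+i\lv)$ on a product of Gaussians, whose $L^2$ norms do not depend on
$t$. It is therefore a bounded function of $t$. By the CR equations it has the
form $e^{-\lv\cdot t}h(t)$, with the same $h$ for all $\lv\in\G_+$. Thus
$e^{-\lv\cdot t}|h(t)|\le c$ at the nodes, and by convexity on
$\overline{\Delta_+}$. For $\lv\in\Delta_+$ we use this at the point
$\lv-d\,t/|t|$ and obtain $e^{-\lv\cdot t}|h(t)|\le c\,e^{-d|t|}$. Hence
\[
 H(\zv):=(2\pi)^{-k}e^{\zv\cdot\zv}\int h(t)e^{it\cdot\zv}\,dt
\]
is analytic on $\R^k+i\Delta_+$, with $|H(\zv)|\le c\,e^{|\re\zv|^2}d^{-k}$. By
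dominated convergence of the Fourier transforms, it has the given boundary
values on $\G_+$.

To improve the bound, let $g=g_1\otimes\dots\otimes g_k$ with $g_j\in\D(\R)$
and $\|g_j\|_2\le1$. Put $H_g(\zv)=\int H(\zv+\tv)g(\tv)\,d\tv$. By
Lemma~\ref{lem:bv}, $H_g$ is continuous on the closed tube and is
$O(e^{2|\re\zv|^2})$ there. For $\lv,\lv'\in\overline{\Delta_+}$ and real
$\tv$, the function $u\mapsto H_g(\tv+i\lv+u(\lv'-\lv))$ is analytic in
$0<\im u<1$, as a locally uniform limit from the open tube. By (PL), the set of
$\lv$ with $\sup_{\tv}|H_g(\tv+i\lv)|\le M$ is convex. It contains the nodes.
So $\|H(\cdot+i\lv)\|_\times\le M$ throughout $\Delta_+$.

Finally, let $\kappa$ be a radial test function on the unit disc with integral
$1$. Put $\varepsilon=d/(2\sqrt k)$ and
$\kappa_\varepsilon(x,y)=\varepsilon^{-2}\kappa(x/\varepsilon,y/\varepsilon)$.
The mean value property gives
\[
 H(\zv)=\int_{[-\varepsilon,\varepsilon]^k}dy\int_{\R^k}dx\;
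 H(\zv+x+iy)\prod_j\kappa_\varepsilon(x_j,y_j).
\]
Since $\|\kappa_\varepsilon(\cdot,y_j)\|_2\le c\,\varepsilon^{-3/2}$, we get
$|H(\zv)|\le c\,M\varepsilon^{k}\varepsilon^{-3k/2}\le c'd^{-k/2}$.
\end{proof}

\subsection{Extend to the entire space}

We need (F4$'$) only for $m=1$, where it reads
\begin{equation}\label{eq:jump}
\begin{aligned}
 &T^-_{1,n}(\xi,\ev)-T^+_{n,1}(\ev,\xi)\\
 &\qquad=-\sum_{b=1}^n\delta(\xi-\eta_b)
 \Big(\prod_{q<b}S(\eta_b-\eta_q)-\prod_{q>b}S(\eta_q-\eta_b)\Big)T^+_{n-1,0}(\hat\ev).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:entire}
Let $(T_k)$ fulfil \textup{(F$'$)}. Then $T_k(\tv)$ is real analytic on $\R^k$
and extends to a function $F_k$ satisfying \textup{(F1)}, \textup{(F2)} and
\textup{(F3)}.
\end{proposition}

\begin{proof}
For $\ev\in\R^{k-1}$, the two edges adjacent to $\boldsymbol0$ define
\[
 U(\ev,\zeta)=\begin{cases}
 T_k(\ev,\zeta),&0\le\im\zeta\le\pi,\\
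 T_k(\zeta-2\pi i,\ev),&\pi\le\im\zeta\le2\pi .
 \end{cases}
\]
The two values on $\zeta=\xi+i\pi$ differ by \eqref{eq:jump}. They agree after
multiplication by any smooth function that vanishes on all hyperplanes
$\xi=\eta_b$. By (F3$'$),
\begin{equation}\label{eq:Uper}
 U(\ev,\xi+2\pi i)=\prod_qS(\eta_q-\xi)\,U(\ev,\xi).
\end{equation}

For $n\in\Z$ let $\Sigma_n=\{u:2\pi n\le\im u\le2\pi(n+1)\}$. By Weierstrass'
theorem there is an entire function $D$ with exactly the following zeros: a
simple zero at each odd multiple of $i\pi$ and, for each $n$, the poles of
$S(-u)^n$ in $\Sigma_n$, with their multiplicities. Then
\[
 D_n(u)=D(u)S(-u)^n
\]
is analytic on $\Sigma_n$ and vanishes at $(2n+1)i\pi$. The only zero of $D$ in
$\Sigma_0$ is the simple zero at $i\pi$.

We claim that $G(\tv)=T_k(\tv)\prod_{p<q}D(\theta_q-\theta_p)$ continues in
each variable to the whole complex plane. Fix $j$, and let $\ev$ be $\tv$
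without $\theta_j$. For $\zeta\in\Sigma_n$ consider
\begin{equation}\label{eq:Gj}
 \prod_{\substack{p<q\\p,q\ne j}}D(\theta_q-\theta_p)\,
 \prod_{p<j}D_n(\zeta-\theta_p)\prod_{p>j}D_{-n-1}(\theta_p-\zeta)\cdot
 U(\ev,\zeta-2\pi in).
\end{equation}
The prefactor of $U$ is analytic for $\zeta\in\Sigma_n$. It vanishes at
$\zeta=\theta_p+(2n+1)i\pi$ for all $p\ne j$, and so removes the jump in the
middle of $\Sigma_n$. Passing from $n-1$ to $n$ multiplies the prefactor by
$\prod_{p\ne j}S(\theta_p-\zeta)$. By \eqref{eq:Uper}, the expressions for
$n-1$ and $n$ therefore agree on $\im\zeta=2\pi n$. For $n=0$ and
$\zeta=\theta_j$, the expression equals $G(\tv)$, by (F3$'$) and
$D_{-1}(u)=D(u)S(u)$. So \eqref{eq:Gj} is a CR distribution on the whole $j$-th
axis with value $G$ at the origin, as claimed.

By Lemma~\ref{lem:cross}, $G$ extends to an entire function on $\C^k$, which
reproduces \eqref{eq:Gj}. Set
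\[
 F_k(\zv)=G(\zv)\prod_{p<q}D(\zeta_q-\zeta_p)^{-1}.
\]
In the tube of (F1), and on $\R^k$, all differences $\zeta_q-\zeta_p$ lie in
$\Sigma_0$. This gives (F1), and shows that $F_k$ is analytic at real points,
where it equals $T_k$. For real arguments, (F2) is (F3$'$), and (F3) with $j=k$
is \eqref{eq:Uper}. Both extend to $\C^k$ by the identity theorem. The other
cases of (F3) follow from (F2).
\end{proof}

\subsection{Residua}

The next lemma is used in both (ii) and (iii).

\begin{lemma}\label{lem:residue}
Let $(F_k)$ satisfy all conditions \textup{(F)} except possibly \textup{(F4)}.
Then \textup{(F4)} holds if and only if \eqref{eq:jump} holds for all $n$ with
$F^\pm$ in place of $T^\pm$.
\end{lemma}

\begin{proof}
Let $k=n+1$. We first discard a null set of $\ev\in\R^n$. By (F1), the
meromorphic function $P=F_k\prod_{p<q}\cosh\frac12(\zeta_q-\zeta_p)$ is
analytic in the larger tube. Write $P=P_1/P_2$ with locally coprime entire
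functions, so that $P$ is analytic exactly where $P_2\ne0$. The real $\ev$ with
$P_2(\ev,\cdot)\equiv0$ form a closed null set. For any other $\ev$, the
function $P_2(\ev,\cdot)$ has no zero on $\R+i\pi$. Otherwise, by Hurwitz's
theorem, $P_2(\ev+i\varepsilon(1,2,\dots,n),\cdot)$ would have a zero nearby
for small $\varepsilon>0$, and this zero would lie in the tube. We also discard
those $\ev$ with two equal components, and those for which $F_{k-2}$ is
singular at one of the points $\hat\ev$. An open set $V\subset\R^n$ of full
measure remains.

Near $V\times(\R+i\pi)$, the only singularities of $F_k$ are the disjoint first
order poles at $\zeta_k-\zeta_b=i\pi$. Call their residues $\varrho_b(\ev)$.
Conditions (F2) and (F3) give
$F_k(\zeta_1,\dots,\zeta_k)=F_k(\zeta_2,\dots,\zeta_k,\zeta_1+2\pi i)$. So for
$\ev\in V$,
\begin{align*}
 F^-_{1,n}(\xi,\ev)-F^+_{n,1}(\ev,\xi)
 &=F_k(\ev,\xi+i\pi+i0)-F_k(\ev,\xi+i\pi-i0)\\
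 &=-2\pi i\sum_b\delta(\xi-\eta_b)\,\varrho_b(\ev).
\end{align*}
After smearing in $\xi$, each term of \eqref{eq:jump} is an $L^2$ function of
$\ev$, by (F5). So \eqref{eq:jump} holds if and only if it holds for
$\ev\in V$, that is, if and only if
\[
 \varrho_b(\ev)=\frac1{2\pi i}\Big(\prod_{q<b}S(\eta_b-\eta_q)
 -\prod_{q>b}S(\eta_q-\eta_b)\Big)F_{k-2}(\hat\ev)
 \qquad(\ev\in V,\ 1\le b\le n).
\]
By the identity theorem and $S(0)S(i\pi)=1$, this is (F4) for the pairs
$(b,k)$. For a general pair $(a,b)$, use (F2) to move $\zeta_b$ to the last
place. On the pole this produces the factor $\prod_{p>b}S(\zeta_a-\zeta_p)$,
which cancels the terms with $j>b$ in the first product of (F4). So the general
case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Take $F_k$ from Proposition~\ref{prop:entire}. Apply
Proposition~\ref{prop:simplex} to $T_k$ and to $T_k(\cdot-i\pv)$. This gives
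analytic functions on $\R^k+i\Delta_+$ and $\R^k+i\Delta_-$ that satisfy (F6)
and have the boundary values $T^\pm_{m,n}$. They have the same boundary value
as $F_k$ at $\lv=\boldsymbol0$, so they coincide with $F_k$. Thus
$F^\pm_{m,n}=T^\pm_{m,n}$, and (F5) and (F6) hold. Lemma~\ref{lem:residue}
gives (F4). Uniqueness holds because the boundary value at $\boldsymbol0$
determines $F_k$.
\end{proof}

\section{(F) $\Rightarrow$ (A)}\label{sec:FtoA}

We first show that the series is well defined and local in the left wedge. We
then deduce locality in the right wedge.

\subsection{Localization in a left wedge}

\begin{proposition}\label{prop:left}
Let $(F_k)$ fulfil \textup{(F)}. Then each of the families $(F^+_{m,n})$ and
$(F^-_{m,n})$ is admissible and has the crossing property.
\end{proposition}

\begin{proof}
We treat $F^+$, using only (F2) and the properties of $F_k$ over $\Delta_+$.
The same argument for $F_k(\cdot-i\pv)$ then covers $F^-$.

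Fix $\psi,\chi$, and define $a,b$ by \eqref{eq:ab} with $f=F^+$. By
Lemma~\ref{lem:bv}, the function
\[
 K(\zeta)=e^{i\mu r\sinh\zeta}\int F_{m+n+1}(\tv+i\boldsymbol0,\zeta,\ev+i\pv-i\boldsymbol0)\,
 \psi(\tv)\chi(\ev)\,d\tv\,d\ev
\]
is analytic in $0<\im\zeta<\pi$. Its distributional boundary values are
$e^{i\mu r\sinh\xi}a$ and $e^{-i\mu r\sinh\xi}b$. Let $g\in\D((-R,R))$ and
$K_g(\zeta)=\int K(\zeta+x)g(x)\,dx$. The exponential in $K$ cancels the factor
$e^{\mu r\im\sinh\zeta}$ in (F6), and $\tv,\ev$ range over a compact set. So
Lemma~\ref{lem:bv} also shows that $K_g$ is continuous on the closed strip,
with
\[
 \log^+|K_g(\xi+i\lambda)|\le c+c'\omega\big(\cosh(|\xi|+R)\big)=o(e^{|\xi|}).
\]
On the boundary, $|K_g|\le(\|a\|_2+\|b\|_2)\|g\|_2$. By (PL) this bound holds
in the whole strip. Since $g$ is arbitrary, $K\in H^2$, and so
$(a,b)\in\hh_r$.

It remains to check $S$-symmetry. By (F5), $F^+_{k,0}$ and $F^+_{0,k}$ are
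$L^2$ functions. They agree almost everywhere with $F_k(\cdot)$ and
$F_k(\cdot+i\pv)$, so they are $S$-symmetric by (F2). In \eqref{eq:ab}, $a=0$
is equivalent to $b=0$. Hence $f_{m+1,n}(\tv,\xi,\ev)$ is $S$-symmetric in
$\tv$ if and only if $f_{m,n+1}(\tv,\xi,\ev)$ is, and likewise in $\ev$. So
symmetry in $\tv$ propagates from $F^+_{k,0}$, and symmetry in $\ev$ from
$F^+_{0,k}$, to all $F^+_{m,n}$ with $m+n=k$.
\end{proof}

\subsection{Locality in a double cone}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
By Propositions~\ref{prop:left}, \ref{prop:expansion} and \ref{prop:wedge},
there are forms $A,B\in\Qo$ with coefficients $F^+_{m,n}$ and $F^-_{m,n}$, and
both are $\omega$-local in $\W_r'$. Let $g\in\D^\omega(\W_{-r}')$. We must show
that $Z=[A,\phi(g)]$ vanishes.

The coefficients of $A^J$ are given by \eqref{eq:reflection}. For $m=0$ they
agree with those of $B$, since $F^+_{n,0}$ and $F^-_{0,n}$ both equal $F_n$
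almost everywhere. For $m=1$ they agree with those of $B$ by
Lemma~\ref{lem:residue}. In \eqref{eq:expansion}, only the terms with $m\le1$
survive multiplication by $P_0+P_1$ from the left. Thus
$(P_0+P_1)(A^J-B)=0$, or equivalently
\[
 (A-B^J)(P_0+P_1)=0 .
\]
Since $\phi(g)\Omega\in\Hil_1$ and $B^J$ is $\omega$-local in $\W_{-r}$, it
follows that $Z\Omega=[B^J,\phi(g)]\Omega=0$.

On the other hand, let $h\in\D^\omega(\W_r)$. Then $\phi'(h)$ commutes with
$A$, and with $\phi(g)$ by Corollary~\ref{cor:wedge}(b). By the Jacobi identity
it commutes with $Z$. So $Z$ is $\omega$-local in $\W_r'$, and
Corollary~\ref{cor:wedge}(a) gives $Z=0$.
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusions}

We have proved the characterization theorem for every scattering function and
every analytic indicatrix of the original setting, with the original norms and
the exponent $k/2$ in (F6).

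The proof shows which conditions carry the information. Locality in one wedge
is the crossing property. The second wedge adds only the single-contraction
relation \eqref{eq:jump}, which is equivalent to the residue formula. Part (ii)
uses neither (F2$'$) nor (F4$'$) for $m\ge2$. By (iii) and (i), these follow
from the remaining conditions.

The maps $L$ and $L'$ are defined, and commute, whenever one has commuting left
and right annihilators. They may therefore be useful for matrix-valued
scattering functions. We have not examined the analytic part of the argument in
that case.

\appendix

\section{Boundary values and separate analyticity}

The first lemma is the standard existence statement for distributional boundary
values, cf.~\cite[Sec.~3.1]{Hormander}, in the uniform version that we need.

\begin{lemma}\label{lem:bv}
Let $\Delta\subset\R^k$ be bounded, open and convex, let $F$ be analytic on
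$\R^k+i\Delta$, and let $\varphi\in\D(\R^k)$. Suppose that
$|F(\tv+i\lv)|\le M\dist(\lv,\partial\Delta)^{-p}$ for $\tv\in\supp\varphi$,
and let $N>p\ge0$ be an integer. Then
$\lv\mapsto\int F(\tv+i\lv)\varphi(\tv)\,d\tv$ extends continuously to
$\overline\Delta$. It is bounded by $cM\|\varphi\|_{C^N}$, where $c$ depends
only on $\Delta$, $p$, $N$ and the volume of $\supp\varphi$.
\end{lemma}

\begin{proof}
Fix $\lv_0\in\Delta$. For $\lv\in\Delta$ put $v=\lv_0-\lv$ and
$I(s)=\int F(\tv+i\lv+isv)\varphi(\tv)\,d\tv$. Each derivative in $s$ replaces
$\varphi$ by $-iv\cdot\nabla\varphi$. By convexity,
$\dist(\lv+sv,\partial\Delta)\ge s\dist(\lv_0,\partial\Delta)$ for $0<s\le1$.
Hence $|I^{(j)}(s)|\le cM\|\varphi\|_{C^N}s^{-p}$ for $j\le N$. Taylor's
formula gives
\[
 I(0)=\sum_{j<N}\frac{(-1)^j}{j!}I^{(j)}(1)
 +\frac{(-1)^N}{(N-1)!}\int_0^1s^{N-1}I^{(N)}(s)\,ds .
\]
The right-hand side is defined for $\lv\in\overline\Delta$, obeys the stated
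bound, and is continuous by dominated convergence.
\end{proof}

The CR equations, in integrated form, persist in the limit along edges in
$\partial\Delta$. We also use the following uniqueness statement. An analytic
function on $\R^k+i\Delta$ vanishes if its boundary value at one point
$\lv\in\partial\Delta$ vanishes, and a CR distribution on a path vanishes if
its value at one point does. To see this, convolve with a test function and
restrict to complex lines in the direction of $\lv_0-\lv$, or of an edge. The
result is analytic in a strip, continuous up to one boundary line and zero on
it, hence zero.

The second lemma is a version of Bernstein's theorem \cite{Bernstein} for
distributions.

\begin{lemma}\label{lem:cross}
Let $G\in\D'(\R^k)$. Suppose that for each $j$ there is a CR distribution $G_j$
on the whole $j$-th coordinate axis with value $G$ at the origin. Then $G$ is
the restriction of an entire function on $\C^k$, and this function reproduces
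the $G_j$.
\end{lemma}

\begin{proof}
Fix $R>3^k$. By the uniform boundedness principle, the distributions
$G_j(\cdot+i\lv)$ with $|\lv|\le R$ have a common order $N$, with a common
bound, on the cube $[-R-2,R+2]^k$. Let $\varphi\in C_c^{N+1}((-1,1)^k)$. Then
$v=G*\varphi$ is continuous on $[-1,1]^k$. It extends analytically in any one
variable to the disc of radius $R$, while the others stay in $[-1,1]$, and
these extensions have a common bound $M$.

Let $c_\alpha$, $\alpha\in\Z^k$, be the Fourier coefficients of
$v(\cos t_1,\dots,\cos t_k)$. Shifting the contour of $t_j$ by $\pm i\log R$
gives $|c_\alpha|\le MR^{-|\alpha_j|}$ for every $j$. Hence
\[
 |c_\alpha|\le M\prod_jR^{-|\alpha_j|/k}.
\]
The function is even in each $t_j$, so it equals
$\sum_\alpha c_\alpha\prod_j\cos(\alpha_jt_j)$. Now $\cos(nt)$ is a polynomial
in $\zeta=\cos t$, and this polynomial is bounded by $(1+2|\zeta|)^{|n|}$ on
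$\C$. So $v$ extends analytically to the polydisc $1+2|\zeta_j|<R^{1/k}$.

The delta distribution is a finite sum of derivatives of such functions
$\varphi$. Indeed, in one variable, cut off $\max(x,0)^{N+2}/(N+2)!$ smoothly
away from $0$ and differentiate $N+3$ times. The result is $\delta$ plus a test
function. In $k$ variables take tensor products. Therefore the restriction of
$G$ to $(-1,1)^k$ extends analytically to the same polydisc. Since $R$ is
arbitrary, it extends to an entire function.

The same argument applies to every translate of the cube. So $G$ is real
analytic on $\R^k$, and equals this entire function everywhere. The last claim
follows from uniqueness of CR distributions.
\end{proof}

\end{document}
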